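\documentclass{amsart}

\usepackage{amssymb,amsfonts}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\vol}{\operatorname{vol}}

\title[Volume growth and non-proper Busemann functions]{Volume growth of open manifolds with positive Ricci curvature and non-proper Busemann functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\ge 3$ and every monotone volume growth strictly between quadratic and Euclidean, we construct a complete metric of positive Ricci curvature on $\R^n$ with that growth and with non-proper Busemann functions. These functions tend to $-\infty$ along a sequence at the fastest possible rate. We also prove that the Busemann function at a point is proper under nonnegative Ricci curvature and at most quadratic volume growth. Together with Shen's theorem on Euclidean volume growth, this shows that the range of the examples is optimal.
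\end{abstract}

\maketitle

Let $M$ be an open (complete and noncompact) Riemannian manifold and let $p\in M$. A unit speed ray $c$ has the Busemann function $b_c(x)=\lim_{t\to\infty}(t-d(x,c(t)))$. The \textit{Busemann function at $p$} and the \textit{spherical Busemann function at $p$} are
$$b_p(x)=\sup_{c(0)=p}b_c(x),\qquad \hat b_p(x)=\lim_{t\to\infty}\big(t-d(x,S_t(p))\big),$$
where $S_t(p)$ is the distance sphere. Both are $1$-Lipschitz, and $b_p\le\hat b_p\le d(p,\cdot)$. Such a function is called proper if its sublevel sets are compact. Thus properness is a stronger statement for $b_p$, and non-properness is a stronger statement for $\hat b_p$.

By the work of Cheeger-Gromoll \cite{CGsoul}, nonnegative sectional curvature makes $b_p$ proper. Whether $\Ric\ge 0$ suffices was a long-standing question, until Pan-Wei \cite[Theorem A]{PW} found manifolds with $\Ric>0$ and non-proper $\hat b_p$ in each dimension $n\ge 4$. They also gave a $16$-dimensional example whose unique asymptotic cone is a half-plane \cite[Theorem B]{PW}. Xue recently settled dimension $3$ \cite{Xue1}, and then obtained examples on $\R^n$, $n\ge3$, with $2$-positive curvature operator \cite{Xue2}. The Busemann functions in these three papers are bounded below, and Xue's metrics have volume growth of order $r^{5/2}$.

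Properness under $\Ric\ge0$ is known at the two ends of the range of volume growth. Sormani \cite{Sor98} proved it for linear growth and Shen \cite{Shen96} for Euclidean growth. Chen-Ma \cite[Theorem 1.10]{CM} recently showed that the larger function $\hat b_p$ is proper when $\vol B_r(p)=O(r^2)$.

Our main result is that properness fails throughout the remaining range. We write $u\asymp v$ if $u/v$ lies between two positive constants on $[1,\infty)$.

\begin{thmA}
Let $n\ge3$ and $\delta\in(0,1]$. Let $v:[1,\infty)\to(0,\infty)$ be any function such that $v(r)/r^2$ is nondecreasing and tends to $\infty$, while $v(r)/r^n$ is nonincreasing and tends to $0$. Then there is an open manifold $N$ diffeomorphic to $\R^n$ such that for every $p\in N$:\\
(1) the two lowest eigenvalues $\lambda_1\le\lambda_2$ of the curvature operator at $p$ satisfy $\lambda_1+\delta\lambda_2>0$; in particular, $\Ric>0$;\\
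(2) $\vol B_r(p)\asymp v(r)$;\\
(3) as $R\to\infty$, $(R^{-1}N,p)$ converges in the pointed Gromov-Hausdorff sense to the flat half-plane, based at a boundary point;\\
(4) $\displaystyle\liminf_{x\to\infty}\hat b_p(x)/d(p,x)=-1$; in particular, neither $\hat b_p$ nor $b_p$ is proper.
\end{thmA}

By \cite{CGsoul}, one can allow neither $n=2$ nor $\delta=0$. The value $-1$ is the least possible, since $\hat b_p$ is $1$-Lipschitz. Statement (3) lowers the dimension in \cite[Theorem B]{PW} from $16$ to $3$.

For any function $w(r)\to\infty$, Theorem A gives examples with $\vol B_r(p)\le r^2w(r)$ for all large $r$, and others with $\vol B_r(p)\ge r^n/w(r)$ for all large $r$. Indeed, take $v=r^2u$ or $v=r^n/u$, where $u=o(w)$ increases to infinity and $u/\sqrt r$ is nonincreasing. So the bounds $O(r^2)$ and $cr^n$ in the theorems of Chen-Ma and Shen cannot be relaxed by any factor tending to infinity.

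For the function $b_p$ of the original question, this leaves the case of at most quadratic growth. We settle it by extending the conclusion of Chen-Ma from $\hat b_p$ to $b_p$.

\begin{thmB}
Let $M$ be an open manifold with $\Ric\ge0$ and $\vol B_r(p)=O(r^2)$. Then $b_p(x)/d(p,x)\to1$ as $x\to\infty$. In particular, $b_p$ is proper.
\end{thmB}

Theorems A and B, together with Shen's theorem that $b_p$ is proper when $\Ric\ge0$ and $\vol B_r(p)\ge cr^n$, give the following.

\begin{corC}
Let $n\ge3$, and let $v:[1,\infty)\to(0,\infty)$ be such that $v(r)/r^n$ is nonincreasing and $v(r)/r^2$ is monotone. There is an open $n$-manifold with $\Ric\ge0$, $\vol B_r(p)\asymp v(r)$, and non-proper $b_p$ if and only if
$$v(r)/r^2\to\infty\quad\text{and}\quad v(r)/r^n\to0.$$
The same holds for $\hat b_p$.
\end{corC}

The assumption on $v/r^n$ is no restriction, by Bishop-Gromov volume comparison. We do not classify the growth functions for which $v/r^2$ is unbounded and not comparable to a monotone function.

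The manifold $N$ is a convex hypersurface in $\Sigma\times\R^{n-1}$. Here $\Sigma$ is a sector-like surface whose angle slowly opens to $\pi$ and which is flat outside a sparse sequence of annuli. As in \cite{Xue1,Xue2}, $N$ has an $O(n-1)$-symmetry with two-dimensional quotient. The size of the orbits prescribes the volume growth. Each annulus deflects geodesics slightly toward one side of the sector, and the deflections have infinite sum, so rays are confined to the other side. To see this we follow the angular momentum of a geodesic, which replaces the Clairaut constant used in \cite{PW}.

For Theorem B, we define a quantity that is monotone in the scale, and we show that it drops by a definite amount at every scale where $b_p$ falls short of the distance function. The proof does not use \cite{CM}.

\section{The examples and their geometry at infinity}

In this section we fix $n,\delta,v$ as in Theorem A. The letters $c,C$ denote positive constants that may change from line to line.

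\subsection{Riemannian metrics on $N$}

We start with the function that will give the size of the orbits.

\begin{lem}\label{profile}
There are a smooth function $H:(0,\infty)\to(0,\infty)$ and numbers $r_j\ge1$ with $r_{j+1}>4r_j$ such that:\\
(1) $H(r)\le r$, $0<H'\le1$, $H''<0$, and $r^2H(r)^{n-2}\asymp v(r)$;\\
(2) for each $\sigma\in(0,1)$ there is $c(\sigma)>0$ such that, for all $j$ and $t\in[\sigma r_j,4r_j]$,
$$tH'(t)\ge c(\sigma)H(t),\qquad -t^2H''(t)\ge c(\sigma)H(t);$$
(3) the function $\nu(t)=t^{-1}\int_0^t s^{-1}H(s)\,ds$ satisfies $\sum_j\nu(r_j)<\infty$.
\end{lem}

\begin{proof}
Put $H_0(r)=(v(r)/r^2)^{1/(n-2)}$ for $r\ge1$ and $H_0(r)=rH_0(1)$ for $r\le1$. Then $H_0$ is nondecreasing and tends to $\infty$, and $H_0(r)/r$ is nonincreasing and tends to $0$. Hence the concave nondecreasing function
$$G_0(r)=\inf_{t>0}H_0(t)(1+r/t)$$
satisfies $H_0\le G_0\le2H_0$. Average $G_0(ur)$ against a smooth probability density in $u$ supported in $[1,2]$, add $r/(1+r)$, and multiply by a small constant. This gives a smooth positive function $G\asymp H_0$ with $G'>0$, $G''<0$ and $G(r)\le r/5$.

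Choose $r_j$ growing so fast that $r_{j+1}>4r_j$ and
$$G(r_{j+1})\ge2G(r_j),\qquad \frac{G(r_{j+1})}{r_{j+1}}\le\frac{G(r_j)}{2r_j},\qquad \frac1{r_j}\int_0^{r_j}\frac{G(s)}s\,ds\le2^{-j}.$$
Set
$$H(r)=G(r)+\sum_jG(r_j)\frac r{r+r_j}.$$
The series converges locally uniformly with all derivatives. The terms with $r_j\le r$ add up to at most $2G(r)$, and so do the terms with $r_j>r$. Thus $G\le H\le5G$, which gives (1) and (3). On $[\sigma r_j,4r_j]$ we have $H\le20G(r_j)$. Since all terms are increasing and concave, the $j$-th term alone gives (2).
\end{proof}

We will often use the following consequences of (1): $tH'(t)\le H(t)$, the function $H'/H$ is decreasing, $H(t)\to\infty$, and both $H(t)/t$ and $\nu(t)$ decrease to $0$, with $H(t)/t\le\nu(t)$.

Fix smooth functions $\zeta_0,\zeta_1:\R\to[0,1]$. We take $\zeta_0$ supported in $(1,4)$ and equal to $1$ on $[2,3]$. We take $\zeta_1$ nondecreasing, equal to $0$ on $(-\infty,2]$ and to $1$ on $[3,\infty)$. Let $\pi/2=a_1<a_2<\cdots<\pi$ and $\epsilon_j\in(0,1/2]$ be numbers to be chosen below. On the surface $\Sigma=(0,\infty)\times(0,1)$ with coordinates $(r,\theta)$, put
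$$a=a(r)=a_1+\sum_j(a_{j+1}-a_j)\zeta_1(r/r_j),\qquad \omega=\theta^2\sum_j\epsilon_j\zeta_0(r/r_j),$$
$$g=e^{2\omega}\left(dr^2+a^2r^2d\theta^2\right).$$
We also define
$$\ell_1=r\sin(a\theta),\qquad \ell_2=r\sin(a(1-\theta)),\qquad h=\sqrt{H(\ell_1)H(\ell_2)}.$$
Note that $h\le H(r)\le r$. Let $K$ be the Gauss curvature of $g$ and $K_-=\max\{-K,0\}$. We want the inequalities
\begin{equation}\label{cond}
K_-(g+dh^2)<-\delta\,\frac{\Hess h}h,\qquad K_-h^2<\delta,\qquad 0<rh_r\le2h,
\end{equation}
where the first one means that the difference of the two sides is positive definite.

With $\alpha_i=d\log H(\ell_i)$, a direct calculation gives
\begin{equation}\label{hess}
-\frac{\Hess h}h=Q-\frac12\sum_{i=1}^2\frac{H'}H(\ell_i)\Hess\ell_i,
\end{equation}
where
$$Q=\frac14(\alpha_1-\alpha_2)^2-\frac12\sum_{i=1}^2\frac{H''}H(\ell_i)\,d\ell_i^2.$$
Outside the annuli $\{r_j\le r\le4r_j\}$, the metric is Euclidean with polar coordinates $(r,a\theta)$, and $\ell_1,\ell_2$ are independent linear functions. There $K=0$ and $-\Hess h/h=Q>0$, so \eqref{cond} holds.

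\begin{lem}\label{annuli}
For each $A\in[\pi/2,\pi)$ there is $\epsilon(A)\in(0,1/2]$, independent of $j$, with the following property. If $a_j\le A$ and $a_{j+1}-a_j\le\epsilon_j\le\epsilon(A)$, then \eqref{cond} holds on $\{r_j\le r\le4r_j\}$.
\end{lem}

\begin{proof}
Write $\epsilon=\epsilon_j$ and assume $\epsilon\le(\pi-A)/2$. The constants in this proof depend on $A$ but not on $j$ or $\epsilon$. In the coordinates $(r/r_j,\theta)$, the metric $r_j^{-2}g$ and the functions $\ell_i/r_j$ extend smoothly to the closed rectangle $[1,4]\times[0,1]$. They differ by at most $C\epsilon$ in $C^3$ from those of the flat sector of angle $a_j$. For small $\epsilon$ it follows that
$$\ell_1\ge cr\theta,\qquad \ell_2\ge cr(1-\theta),\qquad \tfrac12\le|d\ell_i|\le2,\qquad d\ell_1^2+d\ell_2^2\ge cg,$$
$$r^2|K|+r|\Hess\ell_i|+r^2|\nabla\Hess\ell_i|\le C\epsilon.$$
Since $h\le r$, the second inequality in \eqref{cond} holds for small $\epsilon$. Moreover,
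$$r\partial_r\log\ell_1=1+ra'\theta\cot(a\theta)=1+O(\epsilon),$$
and likewise for $\ell_2$. This gives the third inequality.

Let $E_i$ be a smooth unit vector field spanning $\ker d\ell_i$. On the side $\{\ell_i=0\}$ of the rectangle, $E_i$ is parallel to $\partial_r$, and
$$\Hess\ell_i(\partial_r,\partial_r)=\frac{\omega_\theta\,\partial_\theta\ell_i}{a^2r^2}\le0.$$
Indeed, $\omega_\theta=0$ at $\theta=0$, while $\omega_\theta\ge0$ and $\partial_\theta\ell_2<0$ at $\theta=1$. Integrating in $\theta$ from this side, we get $\Hess\ell_i(E_i,E_i)\le C\epsilon\ell_i/r^2$ on the whole rectangle. Therefore every vector $X$ satisfies
\begin{equation}\label{hessl}
\Hess\ell_i(X,X)\le C\epsilon\left(\frac{\ell_i|X|^2}{r^2}+\frac{|d\ell_i(X)|\,|X|}r\right).
\end{equation}

Let $\Theta=\alpha_1^2+\alpha_2^2$. By Lemma \ref{profile}(2), $(H'/H)(\ell_i)\ge(H'/H)(r)\ge c/r$, and so $\Theta\ge cg/r^2$. Together with $(H'/H)(\ell_i)\le1/\ell_i$ and \eqref{hessl}, this gives
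$$\frac{H'}H(\ell_i)\Hess\ell_i\le C\epsilon\Theta.$$
At each point one of the $\ell_i$, say $\ell_1$, is at least $cr$. Then Lemma \ref{profile}(2) yields $-(H''/H)(\ell_1)\ge c/\ell_1^2\ge c\,(H'/H)(\ell_1)^2$. Hence
$$Q\ge\tfrac14(\alpha_1-\alpha_2)^2+c\alpha_1^2\ge c\Theta.$$
By \eqref{hess}, $-\Hess h/h\ge(c-C\epsilon)\Theta$. On the other hand, $h\le r$ implies
$$K_-(g+dh^2)\le C\epsilon\left(r^{-2}g+(d\log h)^2\right)\le C\epsilon\Theta.$$
The first inequality in \eqref{cond} follows for small $\epsilon$.
\end{proof}

We now fix the parameters. For $i\ge1$ let $A_i=(1-2^{-i})\pi$. Divide $[A_i,A_{i+1}]$ into $q_i$ equal parts, where $q_i\ge i$ and $1/q_i\le\epsilon(A_{i+1})$. Let $a_1<a_2<\cdots$ be all the division points, and put $\epsilon_j=1/q_i$ when $a_j\in[A_i,A_{i+1})$. Then \eqref{cond} holds on all of $\Sigma$, and
\begin{equation}\label{param}
a_j\to\pi,\qquad \epsilon_j\to0,\qquad \sum_j\epsilon_j=\infty.
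\end{equation}

We record how $h$ depends on $\theta$. For fixed $r$, the function $\log h$ is concave in $\theta$ and symmetric about $\theta=1/2$. Also,
\begin{equation}\label{htheta}
|hh_\theta|\le\pi rH(r),\qquad -\frac1{1-\theta}\le\frac{h_\theta}h\le\frac1\theta.
\end{equation}
The first bound follows by differentiating $h^2$ and using $H'\le1$. For the others, write
$$\frac{h_\theta}h=\frac a2\big(\rho_1\cot(a\theta)-\rho_2\cot(a(1-\theta))\big),\qquad \rho_i=\frac{\ell_iH'(\ell_i)}{H(\ell_i)}\in(0,1],$$
and use $-1/(\pi-u)\le\cot u\le1/u$ on $(0,\pi)$.

Our example is the hypersurface
$$N=\left\{(x,z)\in\Sigma\times\R^{n-1}\ \middle|\ h(x)=\sqrt{1+|z|^2}\right\}$$
with the metric induced from $g+|dz|^2$. It projects onto $D=\{h\ge1\}\subset\Sigma$, and the fiber over $x$ is a round sphere of radius $k(x)=\sqrt{h(x)^2-1}$. We write $N_R=N\cap\{r\le R\}$.

\begin{prop}\label{curv}
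$N$ is complete and diffeomorphic to $\R^n$. Its curvature operator satisfies $\lambda_1+\delta\lambda_2>0$, and $\Ric>0$.
\end{prop}

\begin{proof}
For fixed $\theta$, the function $h$ goes from $0$ to $\infty$ with $h_r>0$. Thus $(\theta,z)$ is a diffeomorphism from $N$ to $(0,1)\times\R^{n-1}$. On $N$ we have $1+|z|^2\le\ell_1\ell_2\le\pi^2r^2\theta(1-\theta)$, so each $N_R$ is compact. Since $r$ is $1$-Lipschitz, $N$ is complete.

By \eqref{cond}, the function $\sqrt{1+|z|^2}-h$ has positive definite Hessian. Hence all principal curvatures of $N$ are positive. At a point with $z=0$, the tangent space of $N$ projects to a line in $T\Sigma$, so the ambient curvature tensor vanishes on it. The curvature operator of $N$ is positive there by the Gauss equation.

Where $z\ne0$, write $N$ as $\{|z|=k(x)\}$ and put $W=(1+|\nabla k|^2)^{1/2}$. The directions tangent to the fiber are principal, with principal curvature $\mu_0=1/(kW)$. The other two principal curvatures $\mu_1,\mu_2$ are the eigenvalues of $-\Hess k/W$ with respect to $g+dk^2$. The ambient curvature contributes only to the plane of these two directions, where it equals $K/W^2$. So the eigenvalues of the curvature operator are $K/W^2+\mu_1\mu_2$, listed once, and the positive numbers $\mu_0\mu_1$, $\mu_0\mu_2$ and, if $n\ge4$, $\mu_0^2$.

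From $k^2=h^2-1$ we get
$$-\frac{\Hess k}k=-\frac{h^2}{k^2}\cdot\frac{\Hess h}h+\frac{dh^2}{k^4},\qquad g+dk^2\le\frac{h^2}{k^2}(g+dh^2).$$
Thus \eqref{cond} implies $K_-/W^2<\delta\mu_0\mu_i$ for $i=0,1,2$. This proves $\lambda_1+\delta\lambda_2>0$. Finally, $\Ric\ge\lambda_1+\cdots+\lambda_{n-1}>0$.
\end{proof}

\subsection{Volume growth and the asymptotic cone}

Define a map from $N$ to the closed upper half-plane by
$$\Phi(r,\theta,z)=(r\cos\pi\theta,\ r\sin\pi\theta).$$

\begin{prop}\label{coarse}
(1) There is $C_0\ge1$ such that $\operatorname{diam}N_R\le C_0R$ for all $R$.\\
(2) As $R\to\infty$, the set $\Phi(N_R)$ is $o(R)$-dense in the half-disk of radius $R$, and
$$d(P,P')=|\Phi(P)-\Phi(P')|+o(R)\quad\text{uniformly for }P,P'\in N_R.$$
(3) $\vol B_R(p)\asymp v(R)$ for every $p\in N$.
\end{prop}

\begin{proof}
A curve $c$ in $D$ lifts to the curve $(c,k(c)e)$ in $N$, where $e$ is any unit vector. Lifting increases the length by at most the total variation of $k$ along $c$. The fibers in $N_R$ have diameter at most $\pi H(R)$.

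(1) From a point of $D\cap\{r\le R\}$, move $\theta$ to $1/2$ with $r$ fixed, and then increase $r$ to $R$. The function $h$ is nondecreasing along this path. So the path stays in $D$, and its lift has length at most $CR+H(R)$. All such lifts end in the same fiber.

(2) We have $|d\Phi|\le\pi/a(r)\le2$, and $\pi/a(r)\to1$. A minimal geodesic from $P$ to $P'$ has length at most $C_0R$. Its part between the first and the last visit to $N_{\sqrt R}$, if there is any, has length at most $C_0\sqrt R$. Hence $|\Phi(P)-\Phi(P')|\le d(P,P')+o(R)$.

For the reverse inequality, fix a small $\tau>0$. Moving as in (1), any point of $N_R$ can be joined to a point over
$$Z_\tau=\{\tau R\le r\le R,\ \tau\le\theta\le1-\tau\}$$
by a path of length at most $C\tau R+H(R)$. On $Z_\tau$ we have $\ell_i\ge c(\tau)R$, so $h\to\infty$ uniformly there as $R\to\infty$. In particular $Z_\tau\subset D$ for large $R$, which gives the density statement. By \eqref{cond} and \eqref{htheta}, we also have $|\nabla k|\le C(\tau)H(R)/R\to0$ on $Z_\tau$.

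If $P,P'$ lie over $Z_\tau$, the straight segment from $\Phi(P)$ to $\Phi(P')$ corresponds to a curve in $Z_{\tau'}$, for some $\tau'>0$ depending only on $\tau$. By \eqref{param}, its lift has length $|\Phi(P)-\Phi(P')|+o(R)$. Adding a path in a fiber and letting $\tau\to0$ proves (2).

(3) We have
$$\vol N_R=\vol(S^{n-2})\int_{D\cap\{r\le R\}}k^{n-2}\sqrt{1+|\nabla k|^2}\,dA.$$
For large $R$ we have $k\ge cH(R)$ on $Z_{1/3}$, so $\vol N_R\ge cR^2H(R)^{n-2}$. Since $k|\nabla k|=h|\nabla h|$ and $n\ge3$, the integrand is at most $H(R)^{n-2}(1+|\nabla h|)$. Moreover, $rh_r\le2H(r)$ and $\int_0^1|h_\theta|\,d\theta\le2H(r)$. Thus
$$\int_{\{r\le R\}}|\nabla h|\,dA\le CRH(R)\le CR^2,$$
and $\vol N_R\le CR^2H(R)^{n-2}$. By (2), $N_{R/2}\subset B_R(p)\subset N_{2R}$ for large $R$. Lemma \ref{profile}(1) now gives (3).
\end{proof}

\subsection{Rays in $N$}

Let $\gamma(t)=(x(t),z(t))$ be a unit speed ray in $N$ with $z(0)=0$, and put $R=r(\gamma(0))$. We write $r(t),\theta(t),h(t)$ for the values along $\gamma$. Unless stated otherwise, the constants in this subsection do not depend on $\gamma$ or $R$. By Proposition \ref{coarse}(1),
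\begin{equation}\label{radial}
t/C_0\le r(t)\le2t\qquad\text{for }t\ge t_*:=2C_0R.
\end{equation}

The hypersurface $N$ is the zero set of $F=(1+|z|^2-h^2)/2$, and the acceleration of $\gamma$ in $\Sigma\times\R^{n-1}$ is a multiple of $\nabla F$. So
\begin{equation}\label{geod}
\nabla_{\dot x}\dot x=\kappa h\nabla h,\qquad \ddot z=-\kappa z,
\end{equation}
where $\kappa=\mathrm{II}(\dot\gamma,\dot\gamma)/|\nabla F|>0$.

\begin{lem}\label{force}
For all $t>0$,
$$\int_t^\infty\kappa\,ds\le\frac1t,\qquad \int_t^\infty\kappa h\,ds\le\frac{2h(t)}t,\qquad |\dot z(t)|\le\frac{h(t)}t.$$
\end{lem}

\begin{proof}
Let $y$ solve $\ddot y+\kappa y=0$ with $y(0)=0$ and $\dot y(0)=1$. Then $z=y\,\dot z(0)$. Since $n-1\ge2$, there is a unit vector $e\in\R^{n-1}$ orthogonal to $\dot z(0)$. It is tangent to $N$ and parallel along $\gamma$. It is also orthogonal to $\dot\gamma$, and it is a principal direction with principal curvature $1/|\nabla F|$. By the Gauss equation, the Jacobi operator along $\gamma$ sends $e$ to $\kappa e$. Hence $ye$ is a Jacobi field.

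A ray has no conjugate points, so $y>0$ on $(0,\infty)$. It follows that $y$ is concave and $0\le\dot y\le y/t$. Therefore $\int_t^\infty\kappa y\,ds\le\dot y(t)\le y(t)/t$. As $y$ is nondecreasing, this gives the first inequality. It also gives $\int_t^\infty\kappa|z|\,ds\le|z(t)|/t$ and $|\dot z|\le|z|/t$. The other two inequalities follow from $\max\{1,|z|\}\le h\le1+|z|$.
\end{proof}

\begin{prop}\label{rays}
Let $\beta(t)=R/t+\nu(t)$. Then $\theta(t)\le C\beta(t)$ for all $t\ge t_*$.
\end{prop}

\begin{proof}
Consider the angular momentum $J=g(\dot x,\partial_\theta)=e^{2\omega}a^2r^2\dot\theta$. By \eqref{radial}, the coefficient of $\dot\theta$ lies between $ct^2$ and $Ct^2$ for $t\ge t_*$. By \eqref{geod},
\begin{equation}\label{momentum}
\dot J=\omega_\theta|\dot x|^2+\kappa hh_\theta,\qquad\text{where }\omega_\theta\ge0.
\end{equation}
For $s\ge t_*$, the first bound in \eqref{htheta} and Lemma \ref{force} give
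$$\int_s^{2s}\kappa|hh_\theta|\le CH(s)\le C\int_{s/2}^s\frac{H(u)}u\,du.$$
Sum this over dyadic intervals and use $|J(t_*)|\le CR$. We obtain
\begin{equation}\label{Jlower}
J(t)\ge\int_{t_*}^t\omega_\theta|\dot x|^2\,ds-Ct\beta(t)\qquad\text{for }t\ge t_*.
\end{equation}

We first show that $\theta$ is almost nondecreasing:
\begin{equation}\label{almost}
\theta(t_1)\ge\theta(t_0)-C\beta(t_0)\qquad\text{for }t_1\ge t_0\ge t_*.
\end{equation}
Write $\beta_0=\beta(t_0)$. We may assume $\theta(t_1)<\theta(t_0)-\beta_0$. Let $t'$ be the last time in $[t_0,t_1]$ at which $\theta=\theta(t_0)-\beta_0$. On $[t',t_1]$ we have $1-\theta\ge\beta_0$, so $hh_\theta\ge-h^2/\beta_0$ by \eqref{htheta}. On this interval, \eqref{momentum} and \eqref{Jlower} give
$$J(t)\ge-Ct'\beta_0-\frac1{\beta_0}\int_{t'}^t\kappa h^2\,ds.$$
Divide by $t^2$ and integrate. For $s\ge t_0$ we have $h(s)/s\le H(2s)/s\le2\beta_0$. Hence Fubini's theorem and Lemma \ref{force} yield
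$$\theta(t')-\theta(t_1)\le C\beta_0+\frac C{\beta_0}\int_{t'}^\infty\frac{\kappa h^2}s\,ds\le C\beta_0+C\int_{t'}^\infty\kappa h\,ds\le C\beta_0.$$
This proves \eqref{almost}. Since $\beta(t)\to0$, the limit $\theta_\infty=\lim_{t\to\infty}\theta(t)$ exists, and $\theta(t)\le\theta_\infty+C\beta(t)$ for $t\ge t_*$.

It remains to show that $\theta_\infty=0$. Suppose that $\theta_\infty>0$; from now on the constants may depend on $\gamma$. Put $\tau_j=3C_0r_j$. For large $j$, \eqref{radial} shows that $\gamma$ crosses $\{2r_j\le r\le3r_j\}$ between the times $r_j$ and $\tau_j$, and the crossing takes time at least $r_j$. During it, $\omega_\theta=2\epsilon_j\theta\ge\epsilon_j\theta_\infty$, and $|\dot x|^2=1-|\dot z|^2\ge1/2$ by Lemma \ref{force}. By \eqref{Jlower},
$$J\ge c\epsilon_jr_j-Cr_j\beta(r_j)\qquad\text{on }[\tau_j,2\tau_j].$$
Thus $\theta(2\tau_j)-\theta(\tau_j)\ge c\epsilon_j-C\beta(r_j)$. Applying \eqref{almost} on $[2\tau_j,\tau_{j+1}]$, we get
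$$\theta(\tau_{j+1})-\theta(\tau_j)\ge c\epsilon_j-C\beta(r_j)$$
for all large $j$. Now $\sum\epsilon_j=\infty$, while $\sum\beta(r_j)<\infty$ by Lemma \ref{profile}(3). This contradicts $\theta<1$.
\end{proof}

\subsection{Non-properness of the Busemann functions}

\begin{proof}[Proof of Theorem A]
Statements (1)--(3) follow from Propositions \ref{curv} and \ref{coarse}. We prove (4).

For large $R$, there is a point $P_R\in N$ with $r=R$, $\theta>1/2$ and $z=0$. Since $h(P_R)=1$, we have $\theta(P_R)\to1$ as $R\to\infty$. Hence $\Phi(P_R)/R\to(-1,0)$ and $d(p,P_R)/R\to1$. Minimal geodesics from $P_R$ to $S_t(p)$ subconverge, as $t\to\infty$, to a ray $\gamma_R$ from $P_R$ along which $\hat b_p$ increases at unit rate.

Fix a large number $L\ge2C_0$, and let $P_R'=\gamma_R(LR)$. By Proposition \ref{rays}, $\theta(P_R')\le C/L+o(1)$ as $R\to\infty$, where $C$ does not depend on $L$. By Proposition \ref{coarse}(2),
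\begin{align*}
\hat b_p(P_R)&=\hat b_p(P_R')-d(P_R,P_R')\le d(p,P_R')-d(P_R,P_R')\\
&=|\Phi(P_R')|-|\Phi(P_R')-\Phi(P_R)|+o(R)\\
&\le\left\langle\Phi(P_R),\frac{\Phi(P_R')}{|\Phi(P_R')|}\right\rangle+o(R)=-R\cos\big(\pi\theta(P_R')\big)+o(R).
\end{align*}
Letting $R\to\infty$ and then $L\to\infty$, we obtain $\limsup_{R\to\infty}\hat b_p(P_R)/R\le-1$. Since $\hat b_p\ge-d(p,\cdot)$, statement (4) follows.
\end{proof}

\section{Properness under quadratic volume growth}

In this section $M$ is an open $n$-manifold with $\Ric\ge0$. We fix $p\in M$ and write
$$\rho=d(p,\cdot),\qquad b=b_p,\qquad V(R)=\vol B_R(p),\qquad \varphi_t=\frac{\rho^2}{4t}.$$
The notation of Section 1 is no longer in use. Note that $\rho-b$ is nonnegative and $2$-Lipschitz, and that it vanishes on every ray from $p$.

An \textit{upper support} of a continuous function $u$ at $x$ is a smooth function $\hat u\ge u$, defined near $x$, with $\hat u(x)=u(x)$. Lower supports are defined similarly. We write $\Delta u\le\kappa$ if $u$ has at every point an upper support whose Laplacian at that point is at most $\kappa$. We write $\Delta u\ge-\kappa$ if $\Delta(-u)\le\kappa$.

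By Laplacian comparison in Calabi's form \cite{Cal58}, the function $d(z,\cdot)$ has at each $x\ne z$ an upper support with unit gradient and Laplacian at most $n/d(z,x)$. In particular, $\Delta d(z,\cdot)^2\le4n$.

The function $-b$ has at each point $x$ upper supports with unit gradient and Laplacian at most any given positive number. To see this, take rays $c_i$ from $p$ with $b_{c_i}(x)\to b(x)$. Asymptotic rays from $x$ to the $c_i$ subconverge to a ray $\gamma$ with $b(\gamma(t))=b(x)+t$. Then $d(\gamma(t),\cdot)-t-b(x)$ is such a support for large $t$.

\subsection{A monotonicity formula}

\begin{defn}
A \textit{packet at time $T>0$} is a triple $(w,y,\kappa)$. Here $w$ is a positive continuous function on $M$ that attains its maximum at $y$, the number $\kappa$ is nonnegative, and $f=\log w+\varphi_T$ is bounded above and satisfies $\Delta f\ge-\kappa$. We call $y$ the \textit{center}, $\rho(y)/T$ the \textit{speed}, and $w(y)e^{-\kappa T}$ the \textit{mass} of the packet.

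A \textit{family} $\mathcal A$ is a nonempty finite list of packets at the same time. We denote by $m(\mathcal A)$ the sum of their masses, and by $\|\mathcal A\|$ the $L^2$-norm of the sum of their functions $w$.
\end{defn}

The norm is finite because $w\le Ce^{-\varphi_T}$. Multiplying all the functions in a family by a positive constant multiplies both $m(\mathcal A)$ and $\|\mathcal A\|$ by that constant.

The next lemma combines two known tools: the preservation of Laplacian bounds by the Hopf-Lax semigroup (see Mondino-Semola \cite{MS}) and the integral maximum principle for the heat equation (see Grigor'yan \cite{Gri94}). We include the arguments.

\begin{lem}\label{mono}
Let $\mathcal A$ be a family at time $T$.\\
(1) For each $t\in(0,T)$ there is a family $\mathcal A^t$ at time $t$, with the same masses and speeds, such that $\|\mathcal A^t\|\le\|\mathcal A\|$. Each center of $\mathcal A^t$ lies on a minimal geodesic from $p$ to the corresponding center of $\mathcal A$.\\
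(2) If $T\ge2$ and all speeds are at most $1$, then $m(\mathcal A)\le e^2V(1)^{-1/2}\|\mathcal A\|$.
\end{lem}

\begin{proof}
(1) For a packet $(w,y,\kappa)$ with $f=\log w+\varphi_T$, define
$$u(x,t)=\max_{z\in M}\left(f(z)-\frac{d(x,z)^2}{4(T-t)}\right),\qquad w^t=\exp\big(u(\cdot,t)-\kappa(T-t)-\varphi_t\big).$$
We use the standard properties of the Hopf-Lax formula. The function $u$ is bounded above by $\sup f$, locally Lipschitz for $t<T$, and locally semiconvex in $x$. It converges pointwise to $f$ as $t\to T$, and $\partial_tu+|\nabla u|^2=0$ almost everywhere.

We claim that $\Delta u(\cdot,t)\ge-\kappa$. Let $z$ attain the maximum for $x$, and let $\hat f$ be a lower support of $f$ at $z$ with $\Delta\hat f(z)\ge-\kappa$. Let $c:[0,1]\to M$ be a minimal geodesic from $x$ to $z$. Extend each $X\in T_xM$ to a parallel field $X(s)$ along $c$, and let $\mathcal E(X)$ be the integral of the squared speed of the curve $s\mapsto\exp_{c(s)}X(s)$. Then
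$$\exp_xX\longmapsto\hat f(\exp_zX(1))-\frac{\mathcal E(X)}{4(T-t)}$$
is a lower support of $u(\cdot,t)$ at $x$. By the second variation formula, its Laplacian at $x$ is
$$\Delta\hat f(z)+\frac1{2(T-t)}\int_0^1\Ric(c',c')\,ds\ge-\kappa.$$
This proves the claim. By semiconvexity, the inequality also holds in the sense of distributions.

For all $x,z$ we have $\rho(z)^2/T\le\rho(x)^2/t+d(x,z)^2/(T-t)$. Hence $w^t\le w(y)e^{-\kappa(T-t)}$. Equality holds at the point $y^t$ with $\rho(y^t)=t\rho(y)/T$ on a minimal geodesic from $p$ to $y$. Thus $(w^t,y^t,\kappa)$ is a packet at time $t$ with the same mass and speed. These packets form $\mathcal A^t$.

Let $G=\sum w^t$ and $U=e^\varphi G$, where $\varphi=\varphi_t$. Then $U$ is a sum of functions $e^{u-\kappa(T-t)}$, so $\partial_tU+\Delta U\ge0$ weakly. Test this against $\zeta^2e^{-\varphi}G$, where $\zeta:M\to[0,1]$ is a compactly supported Lipschitz function. Since $\partial_t\varphi=-|\nabla\varphi|^2$ almost everywhere, we get for almost every $t$
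\begin{align*}
\frac d{dt}\int\zeta^2G^2&\ge2\int\zeta^2|\nabla G|^2+4\int\zeta G\,\langle\nabla\zeta,\nabla G+G\nabla\varphi\rangle\\
&\ge-\int G^2\left(2|\nabla\zeta|^2+4|\nabla\zeta||\nabla\varphi|\right).
\end{align*}
Integrate over $[t,T)$ and let $\zeta\to1$ with $|\nabla\zeta|\to0$ uniformly. The bound $G\le Ce^{-\varphi_T}$ justifies the limits and gives $\|\mathcal A^t\|\le\|\mathcal A\|$.

(2) If $\rho(y)\le T$ and $x\in B_1(p)$, then
$$u(x,1)-\varphi_1(x)\ge\log w(y)+\frac{\rho(y)^2}{4T}-\frac{(\rho(y)+1)^2}{4(T-1)}-\frac14\ge\log w(y)-2.$$
So $\sum w^1\ge e^{-2}m(\mathcal A)$ on $B_1(p)$. Now apply (1) with $t=1$.
\end{proof}

\subsection{Packets centered away from the rays}

We next show that a deficit of $b$ at scale $R$ produces about $R$ almost disjoint packets. We use excess functions as in Abresch-Gromoll \cite{AG90}. As in the Alexandrov-Bakelman-Pucci method on manifolds \cite{Cab97}, a Laplacian bound becomes a Hessian bound at a minimum point.

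\begin{prop}\label{many}
For each $\eta\in(0,1)$ there are $c,R_0>0$, depending only on $n$ and $\eta$, with the following property. Let $R\ge R_0$, and let $\sigma:[0,R]\to M$ be a unit speed minimal geodesic from $p$ such that
$$b(\sigma(R))=(1-\eta)R,\qquad b(\sigma(R/2))\ge(1-\eta)R/2.$$
Then there is a family $\mathcal A$ at time $2R$ with
$$m(\mathcal A)\ge cR\,V(R)^{-1/2}\|\mathcal A\|,$$
all of whose centers $y$ satisfy $\rho(y)\le2R$ and $\rho(y)-b(y)\ge cR$.
\end{prop}

With Lemma \ref{mono}(2), this gives $V(R)\ge cV(1)R^2$. Chen-Ma obtain lower bounds of this type from the heat kernel in \cite[Theorem 1.7]{CM}. For Theorem B we also need the position of the centers.

\begin{proof}
All constants depend only on $n$ and $\eta$. Gradients and Laplacians are taken in the metric rescaled by $R^{-2}$ unless stated otherwise. Put $q=\sigma(R)$ and
$$s_1=\rho/R,\qquad s_2=d(q,\cdot)/R,\qquad s_3=-b/R.$$
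The three excess functions
$$e_0=s_1+s_2-1,\qquad e_1=\frac{s_1+s_3}\eta,\qquad e_2=\frac{s_2+s_3+1-\eta}{2-\eta}$$
are nonnegative, and $e_1(q)=e_2(p)=1$. At $\sigma(R/2)$ we have $e_0=0$ and $e_1,e_2\le1/2$. For $\xi\in\Omega=[1/20,1/10]^2$, define
$$F_\xi=e_0+e_0^2+e_1^2+e_2^2+\xi_1e_1+\xi_2e_2,\qquad \Lambda(\xi)=\min_MF_\xi.$$
We view $F_\xi$ both as a function on $M$ and as a polynomial in $(s_1,s_2,s_3)$. Evaluating at $\sigma(R/2)$ gives $\Lambda\le3/5$. Choose a minimum point $y_\xi$ for each $\xi$. There $e_0,e_1,e_2\le4/5$. Since $e_2$ is $2$-Lipschitz and $e_1$ is $(2/\eta)$-Lipschitz,
\begin{equation}\label{away}
1/10\le s_1(y_\xi)\le2,\qquad s_2(y_\xi)\ge\eta/10.
\end{equation}

\textit{Step 1.} We claim that $\Lambda(\xi)+c|\xi|^2$ is concave on $\Omega$ for some $c>0$, and that
\begin{equation}\label{concave}
\Lambda(\xi+\alpha)\le\Lambda(\xi)+\alpha_1e_1(y_\xi)+\alpha_2e_2(y_\xi)-c|\alpha|^2\quad\text{for }\xi,\,\xi+\alpha\in\Omega.
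\end{equation}
By \eqref{away}, each $s_i$ has at $y=y_\xi$ an upper support $\hat s_i$ with unit gradient $v_i$ and Laplacian at most $C$. Substituting them gives upper supports $\hat e_i$ of $e_i$ and $\hat F_\xi$ of $F_\xi$. The partial derivatives of $F_\xi$ in $s_1,s_2,s_3$ at $y$ are
$$n_1=A_0+A_1,\qquad n_2=A_0+A_2,\qquad n_3=A_1+A_2,$$
where
$$A_0=1+2e_0,\qquad A_1=\frac{2e_1+\xi_1}\eta,\qquad A_2=\frac{2e_2+\xi_2}{2-\eta}$$
all lie in $[c,C]$. In particular, $\Delta\hat F_\xi(y)\le C_1$ for some constant $C_1>0$. Since $\hat F_\xi$ has a local minimum at $y$, we have at this point
$$n_1v_1+n_2v_2+n_3v_3=0,\qquad 0\le\Hess\hat F_\xi\le C_1.$$
The first relation gives
$$1+\langle v_1,v_2\rangle=\frac{2A_1A_2}{n_1n_2},\qquad 1-\langle v_1,v_2\rangle=\frac{2A_0(A_0+A_1+A_2)}{n_1n_2},$$
$$(v_1+v_3)\wedge(v_2+v_3)=-\frac{2A_0}{n_3}\,v_1\wedge v_2.$$
Hence $|\nabla\hat e_1\wedge\nabla\hat e_2|\ge c$ at $y$, and the vector $X=\alpha_1\nabla\hat e_1+\alpha_2\nabla\hat e_2\in T_yM$ satisfies $c|\alpha|\le|X|\le C|\alpha|$. Evaluating $\hat F_{\xi+\alpha}$ at $\exp_y(-X/C_1)$, we obtain
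$$\Lambda(\xi+\alpha)\le\Lambda(\xi)+\alpha_1e_1(y)+\alpha_2e_2(y)-\frac{|X|^2}{2C_1}+o(|\alpha|^2).$$
So \eqref{concave} holds, with a uniform $c$, for all sufficiently small $\alpha$. The continuous function $\Lambda(\xi)+c|\xi|^2$ thus has a local affine upper support at every point of $\Omega$. It is therefore concave, and these supports are global. This proves the claim.

Let $\Omega'=\{\xi\in\Omega\mid\xi_1\le3/40\}$. For $\xi\in\Omega'$, take $\alpha=(1/40,0)$ in \eqref{concave}. Because $e_1\ge0$, we have $\Lambda(\xi+\alpha)\ge\Lambda(\xi)$. It follows that $e_1(y_\xi)\ge c$, so
\begin{equation}\label{deficit}
\rho(y_\xi)-b(y_\xi)\ge cR\qquad\text{for }\xi\in\Omega'.
\end{equation}

\textit{Step 2.} We construct a packet centered at $y_\xi$. Choose a smooth even function $\chi$ with $\chi(s)=s$ for $s\ge\eta/10$ and $\min\{s,1\}\le\chi'(s)\le1$ for $s\ge0$. Then $\chi(s)\ge s$. Let
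$$\widetilde F_\xi=F_\xi(\chi(s_1),\chi(s_2),s_3),\qquad w_\xi=\exp\big(-R(\widetilde F_\xi-\Lambda(\xi))\big).$$
We have $\widetilde F_\xi\ge F_\xi$ on $M$, with equality at $y_\xi$ by \eqref{away}. So $w_\xi\le w_\xi(y_\xi)=1$. Moreover,
$$\log w_\xi+\varphi_{2R}=R\Lambda(\xi)-RE,\qquad\text{where }E=\widetilde F_\xi-s_1^2/8.$$
Since $e_0\ge(s_1-1)_+$, the function $E$ is bounded below on $M$.

Consider $E$ as a function of $(s_1,s_2,s_3)$ on the set where $s_1,s_2,e_0,e_1,e_2\ge0$. Increasing any variable preserves this set. On it, $\partial_1F_\xi\ge1+2e_0\ge\max\{1,s_1\}$, so $\partial_1E\ge s_1-s_1/4\ge0$. Clearly $\partial_2E,\partial_3E\ge0$ as well. Hence substituting upper supports for the $s_i$ gives upper supports of $E$.

On $M$ we have $|s_3|\le s_1$ and $|s_1-s_2|\le1$. At such values, the second derivatives of $E$ are bounded by $C$, and $\partial_iE\le Cs_i$ for $i=1,2$. The supports of $s_1,s_2$ have Laplacian at most $n/s_1$ and $n/s_2$, and the Laplacian bound for the support of $s_3$ is as small as we like. At $p$ no substitution for $s_1$ is needed, because $\chi(s_1)$ and $s_1^2$ are smooth there with Laplacian at most $C$. The same applies to $s_2$ at $q$.

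We conclude that $\Delta E\le C$. In the original metric this reads $\Delta(RE)\le C/R$. Thus $(w_\xi,y_\xi,C/R)$ is a packet at time $2R$, with mass $e^{-2C}$.

\textit{Step 3.} Let $\mathcal A$ consist of these packets for $\xi\in\Omega'\cap R^{-1/2}\mathbb Z^2$. If $R_0$ is large, then $m(\mathcal A)\ge cR$. The centers are as required by \eqref{away} and \eqref{deficit}.

Fix $x\in M$. The function $\xi\mapsto\widetilde F_\xi(x)-\Lambda(\xi)$ is nonnegative on $\Omega$. Its first term is affine in $\xi$, so it is uniformly convex by Step 1. It is therefore at least $c|\xi-\xi_x|^2$, where $\xi_x$ is its minimum point in $\Omega$. It is also at least $(s_1(x)-2)_+$. Averaging these two bounds, we get
$$\sum_\xi w_\xi(x)\le e^{-(\rho(x)-2R)_+/2}\sum_{\xi\in R^{-1/2}\mathbb Z^2}e^{-cR|\xi-\xi_x|^2/2}\le Ce^{-(\rho(x)-2R)_+/2}.$$
By Bishop-Gromov volume comparison, $\|\mathcal A\|^2\le CV(R)$. This completes the proof.
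\end{proof}

\subsection{Properness of the Busemann function}

\begin{proof}[Proof of Theorem B]
Suppose that the conclusion fails. Since $b\le\rho$, there are $\eta\in(0,1)$ and $x_i\to\infty$ with $b(x_i)<(1-\eta)\rho(x_i)$. After passing to a subsequence, unit speed minimal geodesics $\sigma_i$ from $p$ to $x_i$ converge to a ray. Hence $b(\sigma_i(t))\to t$ locally uniformly.

For large $i$, let $R_i$ be the first $t\ge1$ with $b(\sigma_i(t))=(1-\eta)t$. Then $R_i\to\infty$, and Proposition \ref{many} applies to $\sigma_i|_{[0,R_i]}$. Put $T_i=2R_i$. Since $V(R_i)=O(R_i^2)$, we obtain constants $c_1,\tau>0$ and families $\mathcal A_i$ at time $T_i$ such that
$$m(\mathcal A_i)\ge c_1\|\mathcal A_i\|,\qquad \rho-b\ge8\tau T_i\ \text{ at the centers of }\mathcal A_i.$$
As $\rho-b\le2\rho$, all their speeds lie in $[\tau,1]$.

For $T\ge2$, let $\Gamma(T)$ be the supremum of $m(\mathcal A)/\|\mathcal A\|$ over all families at time $T$ with speeds in $[\tau,1]$. By Lemma \ref{mono}, $\Gamma$ is finite and nonincreasing. Its limit $\Gamma_\infty$ at infinity satisfies $c_1\le\Gamma_\infty<\infty$.

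Fix $\epsilon\in(0,c_1)$ and a large $i$. For $T>T_i$, choose a family at time $T$ with speeds in $[\tau,1]$ whose ratio of mass to norm is at least $\Gamma_\infty-\epsilon$. Lemma \ref{mono}(1) turns it into a family $\mathcal B_i$ at time $T_i$ with the same two properties. The centers of $\mathcal B_i$ lie in $\overline{B_{T_i}}(p)$, on minimal geodesics from $p$ of length at least $\tau T$. As $T\to\infty$, any sequence of such geodesics subconverges to a ray from $p$. So we can take $T$ so large that $\rho-b\le1$ at all centers of $\mathcal B_i$. Since $\rho-b$ is $2$-Lipschitz and $i$ is large, every center of $\mathcal A_i$ is then at distance at least $2\tau T_i$ from every center of $\mathcal B_i$.

Normalize the families so that $\|\mathcal A_i\|=c_1$ and $\|\mathcal B_i\|=\Gamma_\infty$. Replace each packet $(w,y,\kappa)$ of either family by
$$\left(w\,e^{-\epsilon d(y,\cdot)^2/T_i},\ y,\ \kappa+4n\epsilon/T_i\right).$$
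This is again a packet. Its speed is unchanged, and its mass is multiplied by $e^{-4n\epsilon}$. Let $\mathcal C_i$ be the family of all the new packets. Then
$$m(\mathcal C_i)\ge e^{-4n\epsilon}\left(c_1^2+\Gamma_\infty(\Gamma_\infty-\epsilon)\right).$$
Each point of $M$ is at distance at least $\tau T_i$ from all the centers of one of the two families. At that point, all functions of this family have been multiplied by at most $e^{-\epsilon\tau^2T_i}$. By the Cauchy-Schwarz inequality,
$$\|\mathcal C_i\|^2\le c_1^2+\Gamma_\infty^2+2c_1\Gamma_\infty e^{-\epsilon\tau^2T_i}.$$
We have $\Gamma(T_i)\ge m(\mathcal C_i)/\|\mathcal C_i\|$. Letting $i\to\infty$ and then $\epsilon\to0$, we obtain
$$\Gamma_\infty\ge\left(c_1^2+\Gamma_\infty^2\right)^{1/2},$$
a contradiction.
\end{proof}

\end{document}
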